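\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\jn}{\langle n\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Prandtl--Batchelor selection around a point vortex]
{A short proof of Prandtl--Batchelor selection around a point vortex in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

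\begin{abstract}
Chen, Fei, Lin and Zhao constructed steady Navier--Stokes flows in the unit
disk that are driven by a point torque at the center and by a nearly rigid
rotation of the wall. As the viscosity vanishes, these flows approach a point
vortex plus the constant vorticity given by the Batchelor--Wood formula,
up to a Prandtl layer. We give a short, self-contained proof of their theorem
that uses neither matched asymptotic expansions nor energy estimates. The
unknown is the deviation of the vorticity from a free constant, measured in an
exponentially weighted $L^1$ norm of a stretched logarithmic radius. One
contraction, uniform down to and including zero viscosity, produces both the
viscous flow and the Prandtl layer. The error estimate follows by subtracting
the two equations. The proof also shows that the interior vorticity is constant
up to an exponentially small error.
\end{abstract}

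\maketitle

\section{Introduction}

\subsection{Vorticity selection around a point vortex}

A disk carries infinitely many steady Euler flows with circular streamlines,
and a small viscosity singles out few of them. Prandtl \cite{P} and Batchelor
\cite{B} argued that the limiting vorticity is constant in a region of nested
closed streamlines. The constant is fixed by the requirement that the boundary
layer close up periodically \cite{B,FL,W}. For a circular wall this says that
the square of the limiting slip velocity equals the mean square of the wall
velocity.

Chen, Fei, Lin and Zhao \cite{CFLZ} proved that this rule remains valid when a
point vortex is maintained at the center of the disk. The purpose of this paper
is to prove their two main theorems by a short and elementary argument.

\subsection{The forced problem}

Let $B_\rho$ be the disk of radius $\rho$ about the origin, and let
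$\Omega=\overline{B_1}\setminus\{0\}$. In polar coordinates put
$\bn=(\cos\theta,\sin\theta)$ and $\bt=(-\sin\theta,\cos\theta)$. Fix
$\alpha>0$, $b>0$ and a smooth function $\varpi$ on
$\T=\mathbb R/2\pi\mathbb Z$. We study
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\bu^\eps\cdot\nabla\bu^\eps+\nabla p^\eps-\eps^2\Delta\bu^\eps=\eps^2\mathbf F,
\qquad \nabla\cdot\bu^\eps=0,\\
&\bu^\eps|_{\partial B_1}=\mathbf g:=(\alpha+\eta\varpi(\theta))\,\bt ,
\end{aligned}
\right.
\end{equation}
where $\mathbf F$ is the point torque that sustains the vortex $(b/r)\bt$:
\begin{equation}\label{force}
\langle\mathbf F,\bphi\rangle=2\pi b\,\curl\bphi(0).
\end{equation}
The force vanishes on $\Omega$, where we look for classical solutions
$\bu^\eps=u^\eps\bt+v^\eps\bn$. On the whole disk we use the notion of solution
from \cite{CFLZ}.

\begin{Definition}\label{def:vw}
Let $1<q<2$ and $q'=q/(q-1)$. A field $\bu\in L^q(B_1)$ is a \emph{very weak
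solution} of \eqref{ns} if $\int_{B_1}\bu\cdot\nabla\psi\,dx=0$ for all
$\psi\in W^{1,q'}(B_1)$, and if
\begin{equation}\label{vw}
-\eps^2\int_{B_1}\bu\cdot\Delta\bphi\,dx
-\lim_{\delta\to0^+}\int_{B_1\setminus B_\delta}\bu\otimes\bu:\nabla\bphi\,dx
=\eps^2\langle\mathbf F,\bphi\rangle
-\eps^2\int_{\partial B_1}\mathbf g\cdot\frac{\partial\bphi}{\partial\bn}\,dl
\end{equation}
for all divergence-free $\bphi\in W^{2,q'}(B_1)\cap W_0^{1,q'}(B_1)$ with
$\bphi(0)=0$. The existence of the limit is part of the requirement.
\end{Definition}

\subsection{Earlier work}

Pukhnachev \cite{Pu} constructed steady viscous flows with a point vortex whose
circulation is small compared with the viscosity. In the opposite regime of
large Reynolds number, Kim \cite{K1,K2} studied the periodic Prandtl layer of a
circular eddy, and Drivas, Iyer and Nguyen \cite{DIN} treated layers along
non-circular walls. Fei, Gao, Lin and Tao constructed Navier--Stokes solutions
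with Prandtl--Batchelor limits in a disk \cite{FGLT} and in an annulus
\cite{FGLT2}. Recent extensions concern an expanding annulus \cite{PZZ}, a
channel with counter-moving walls \cite{JT}, and magnetohydrodynamics
\cite{GLZ}.

All of these high Reynolds number constructions of viscous flows build an
approximate solution of high order and then estimate the remainder. So does
\cite{CFLZ}, which is the only earlier proof of the theorems below that we know
of. That proof takes the leading Prandtl layer from \cite{FGLT} and adds twelve
orders of Euler and Prandtl correctors. The remainder is controlled by energy,
positivity and higher-order estimates, with separate arguments for the angular
mean, the first Fourier mode and the higher modes. A further argument is needed
for the vorticity.

\subsection{The inviscid profile and main results}

When $\varpi$ has mean zero, the limiting flow is $u_e(r)\bt$, where
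\begin{equation}\label{wood}
u_e(r)=ar+\frac br,\qquad
a=\Big(\alpha^2+\frac{\eta^2}{2\pi}\int_0^{2\pi}\varpi^2\,d\theta\Big)^{1/2}-b .
\end{equation}
This value of $a$ is the Batchelor--Wood formula. The boundary layer solves the
following problem on $\T\times(-\infty,0]\ni(\theta,Y)$:
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\big(u_e(1)+u_p^{(0)}\big)\partial_\theta u_p^{(0)}
+\big(v_p^{(1)}-v_p^{(1)}(\theta,0)\big)\partial_Yu_p^{(0)}
-\partial_Y^2u_p^{(0)}=0,\\
&\partial_\theta u_p^{(0)}+\partial_Yv_p^{(1)}=0,\\
&u_p^{(0)}|_{Y=0}=\alpha+\eta\varpi-u_e(1),\qquad
\lim_{Y\to-\infty}(u_p^{(0)},v_p^{(1)})=(0,0).
\end{aligned}
\right.
\end{equation}
We call a solution \emph{admissible} if $u_p^{(0)}\in C^2$, $v_p^{(1)}\in C^1$,
and $u_e(1)+u_p^{(0)}$ lies between two positive constants. Throughout the
paper,
\[
\sigma=\tfrac16\sqrt{\min\{\alpha,b\}} .
\]

\begin{Theorem}\label{thm1}
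Let $\int_0^{2\pi}\varpi\,d\theta=0$. There are positive constants $\eps_0$,
$\eta_0$ and $C$, depending only on $\alpha$, $b$ and $\varpi$, such that the
following holds for $0<\eps<\eps_0$ and $0<\eta<\eta_0$. Problem
\eqref{prandtl} has exactly one admissible solution, and \eqref{ns} has a
classical solution on $\Omega$ with
\begin{equation}\label{vel}
\Big\|u^\eps-u_e(r)-u_p^{(0)}\Big(\theta,\frac{r-1}{\eps}\Big)\Big\|_{L^\infty(\Omega)}
+\|v^\eps\|_{L^\infty(\Omega)}\le C\eta\eps .
\end{equation}
Its vorticity satisfies
\begin{equation}\label{vort}
|\omega^\eps-2a|\le C\eta\big(\eps+\eps^{-1}r^{2\sigma/\eps}\big)
\quad\text{on }\Omega .
\end{equation}
In particular $\|\omega^\eps-2a\|_{L^\infty(B_{r_0}\setminus\{0\})}\to0$ as
$\eps\to0$, for every $r_0\in(0,1)$.
\end{Theorem}

\begin{Theorem}\label{thm2}
The velocity in Theorem \ref{thm1} belongs to $L^q(B_1)$ for $1\le q<2$, and it
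is a very weak solution of \eqref{ns} for $1<q<2$. Its regular part
$\bu^\eps_{\rm reg}=\bu^\eps-(b/r)\bt$ belongs to
$C^1(\overline{B_1})\subset H^1(B_1)$, and
\[
\Big\|\bu^\eps_{\rm reg}\cdot\bt-ar
-u_p^{(0)}\Big(\theta,\frac{r-1}{\eps}\Big)\Big\|_{L^\infty(B_1)}
+\|\bu^\eps\cdot\bn\|_{L^\infty(B_1)}\le C\eta\eps .
\]
With $\omega^\eps_{\rm reg}=\curl\bu^\eps_{\rm reg}$, we have
$\curl\bu^\eps=2\pi b\,\delta_0+\omega^\eps_{\rm reg}$ in $\mathcal D'(B_1)$,
and $\|\omega^\eps_{\rm reg}-2a\|_{L^\infty(B_{r_0})}\to0$ as $\eps\to0$ for
every $r_0\in(0,1)$.
\end{Theorem}

\begin{Remark}
These are the two main theorems of \cite{CFLZ}, with an additional factor
$\eta$ in the velocity bounds and with the pointwise bound \eqref{vort}. The
Prandtl profile used there is smooth and of size $O(\eta)$. It is therefore
admissible and coincides with ours. The proof gives more than \eqref{vort}:
there is a constant $A_\eps$ with $|A_\eps-a|\le C\eta\eps$ and
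$|\omega^\eps-2A_\eps|\le C\eta\eps^{-1}r^{2\sigma/\eps}$.
\end{Remark}

\begin{Remark}[The sign of the force]
In \cite{CFLZ} the force is given by two expressions. One is
$-2b\,\nabla\bphi(0):\int_0^{2\pi}\bn\otimes\bt\,d\theta$, which equals
\eqref{force} when $\nabla\bphi$ is the Jacobian matrix
$(\partial_j\varphi^i)$. The other, written with the angular mean of
$\bphi\cdot\bt$, equals $-2\pi b\curl\bphi(0)$. Only the sign in \eqref{force}
is compatible with the conclusion. Indeed, suppose that $\bu-(b/r)\bt$ is
bounded, and take $\bphi=\chi(r/\delta)\,r\bt$ with a cutoff $\chi$ equal to
$1$ near $0$. Then $\curl\bphi(0)=2$ and
$\bu\otimes\bu:\nabla\bphi=uv\,r\partial_r[\chi(r/\delta)]$, so the left side
of \eqref{vw} equals $4\pi b\eps^2+O(\delta)$.
\end{Remark}

\subsection{The main ideas}

The proof rests on three observations.

\smallskip\noindent
{\bf (i) Only the vorticity needs to be localized.}
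For every constant $A$, the field $(Ar+b/r)\bt$ solves the Navier--Stokes
equations on $\Omega$ and has vorticity $2A$. We look for an exact solution with
\[
\omega=2A+\eps^{-1}w(\theta,z),\qquad z=-\eps^{-1}\log r,
\]
where $w$ decays exponentially in $z$ and $A$ is a linear function of $w$ plus
a constant. The outer corrections, which are irrotational flows and shifts of
$A$, are recovered from $w$ by explicit integrals and are never expanded. The
vortex enters the equation for $w$ only through a coefficient that lies between
$\alpha$ and $b$. The first Fourier mode needs no special treatment.

\smallskip\noindent
{\bf (ii) In $L^1$ the no-slip condition causes no loss.}
The no-slip condition prescribes one integral of each nonzero Fourier mode of
$w$. In a weighted $L^1_z$ norm, the linear problem with this constraint gains
one derivative in $\theta$ and one in $z$, uniformly in $\eps$. These are the
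derivatives that the nonlinear term loses. The whole boundary layer can thus be
treated as a perturbation of size $\eta$.

\smallskip\noindent
{\bf (iii) The Prandtl equation is the case $\eps=0$.}
The equation for $w$ makes sense at $\eps=0$, where it is the differentiated
Prandtl equation. The same contraction solves it. Comparing the two solutions
in a slightly weaker norm gives the rate $\eps$.

\smallskip
The ingredients have precedents. The logarithmic radius is used in
\cite{CFLZ}, where the vorticity equation serves to estimate a solution that
has already been constructed. Expressing no-slip by integral conditions on the
vorticity goes back at least to Quartapelle and Valz-Gris \cite{QV}, and the
factorization behind \eqref{QPhi} is the one in Ukai's formula \cite{U}. For
the time-dependent inviscid limit, the vorticity formulation was developed by
Maekawa \cite{M}. Nguyen and Nguyen \cite{NN} used it, with norms that are
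$L^1$ in the normal variable and $\ell^1$ in the frequency, to avoid Prandtl
correctors for analytic data. Steady flows near a rotating flow were
constructed mode by mode in exterior domains by Hillairet and Wittwer
\cite{HW}, and by Gallagher, Higaki and Maekawa \cite{GHM}. Section
\ref{sec:lin} uses Levi's method of frozen coefficients, and the derivation of
\eqref{wood} in von Mises variables is the classical one \cite{B,FL,W}. What is
new here is the combination of these devices into one fixed point problem for
Prandtl--Batchelor flows that is uniform up to $\eps=0$. No result of the
papers just cited is used in the proof.

\subsection{Organization of the paper}

Section \ref{sec:red} derives the equation for $w$ and estimates its nonlinear
term. Section \ref{sec:lin} solves the linear problem. Section \ref{sec:ex}
constructs the solutions, compares them, and identifies the limit. Section
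\ref{sec:main} proves Theorems \ref{thm1} and \ref{thm2}.

\medskip\noindent
{\bf Notation.}
We write $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, $\jn=1+|n|$, and
$f=\sum_nf_ne^{in\theta}$ for Fourier series. Constants $c,C>0$ depend only on
$\alpha$, $b$ and $\varpi$. We always assume $0\le\eps\le\min\{1,\sigma/2\}$.

\section{Reduction to the boundary-layer vorticity}\label{sec:red}

\subsection{The reduced problem}

Let $w(\theta,z)$ be a real function on $\mathcal C=\T\times[0,\infty)$ that
decays in $z$. Define $Q=Q^\eps[w]$ and $\Phi=\Phi^\eps[w]$ by
\begin{equation}\label{QPhi}
Q_n(z)=\int_z^\infty e^{-\eps|n|(y-z)-2\eps y}\,w_n(y)\,dy,\qquad
\Phi_n(z)=\int_0^ze^{-\eps|n|(z-y)}Q_n(y)\,dy .
\end{equation}
Since $(\partial_z-\eps|n|)Q_n=-e^{-2\eps z}w_n$, we have
\begin{equation}\label{poisson}
\Phi_n'=Q_n-\eps|n|\Phi_n,\qquad
\Phi_{zz}+\eps^2\Phi_{\theta\theta}=-e^{-2\eps z}w,\qquad
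\Phi|_{z=0}=0 .
\end{equation}
Set
\begin{equation}\label{defA}
A=\alpha-b-Q_0(0),\qquad
\cU^\eps w=\Phi_z-Q_0(0)e^{-2\eps z},\qquad
\cV^\eps w=\Phi_\theta ,
\end{equation}
and
\[
\beta_\eps(z)=b+(\alpha-b)e^{-2\eps z},\qquad
\ell_n^\eps(f)=\int_0^\infty e^{-\eps(|n|+2)z}f(z)\,dz,\qquad
\ell^\eps w=\sum_{n\ne0}\ell^\eps_n(w_n)e^{in\theta}.
\]
Thus $Q_n(0)=\ell_n^\eps(w_n)$. The coefficient $\beta_\eps$ is a convex
combination of $\alpha$ and $b$, so
\begin{equation}\label{beta}
36\sigma^2\le\beta_\eps\le C,\qquad |\beta_\eps'|\le C\eps,\qquad
\beta_\eps(0)=\beta_0=\alpha .
\end{equation}

For $\eps>0$ put $r=e^{-\eps z}$ and define a velocity field on $\Omega$ by
\begin{equation}\label{ansatz}
\bu=u\bt+v\bn=\nabla^\perp\Psi,\qquad
\Psi=\tfrac A2(r^2-1)+b\log r-\eps\Phi(\theta,z).
\end{equation}
We have $u=\Psi_r$, $v=-\Psi_\theta/r$, $r\partial_r=-\eps^{-1}\partial_z$ and
$\eps^2r^2\Delta=\partial_z^2+\eps^2\partial_\theta^2$. Hence
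\begin{equation}\label{fields}
ru=Ar^2+b+\Phi_z=\beta_\eps+\cU^\eps w,\qquad
rv=\eps\,\cV^\eps w,\qquad
\omega=\Delta\Psi=2A+\eps^{-1}w .
\end{equation}
On the wall, \eqref{poisson} gives $v=0$ and $u=\alpha+\ell^\eps w$. In the
interior,
\begin{equation}\label{vorteq}
\eps r^2\big(\bu\cdot\nabla\omega-\eps^2\Delta\omega\big)=L^\eps w-N^\eps(w,w),
\end{equation}
where
\[
L^\eps w=\beta_\eps w_\theta-w_{zz}-\eps^2w_{\theta\theta},\qquad
N^\eps(w,\tilde w)=(\cV^\eps w)\,\tilde w_z-(\cU^\eps w)\,\tilde w_\theta .
\]
These computations are valid when $w\in C^2$ and $\Phi\in C^3$, which will be
checked in Proposition \ref{prop:ex}. The vorticity equation and the boundary
condition therefore reduce to
\begin{equation}\label{red}
L^\eps w=N^\eps(w,w),\qquad \ell^\eps w=\eta\varpi .
\end{equation}
Problem \eqref{red} is also meaningful for $\eps=0$.

\subsection{Function spaces and the nonlinear term}

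For $j=1,2$, let $L^1_j$ be the space of complex functions on $(0,\infty)$ with
\[
\|f\|_j=\int_0^\infty e^{j\sigma z}|f(z)|\,dz<\infty .
\]
If $f,f'\in L^1_j$, then integrating $f'$ from $z$ to $\infty$ gives
\begin{equation}\label{sup}
|f(z)|\le e^{-j\sigma z}\|f'\|_j .
\end{equation}
We use three Banach spaces of real functions, with norms
\begin{gather*}
\|w\|_{X_j}=\sum_n\jn^j\big(\jn\|w_n\|_j+\|w_n'\|_j\big),\qquad
\|F\|_{Z_j}=\sum_n\jn^j\|F_n\|_j,\\
\|h\|_{T_j}=\sum_{n\neq0}\jn^{j+1}|h_n| .
\end{gather*}
Elements of $T_j$ are functions of $\theta$ with mean zero. Put
$[g]_j=\sum_n\jn^j\sup_z|g_n(z)|$. Since
$\langle n+m\rangle\le\jn\langle m\rangle$, we have
\begin{equation}\label{prod}
\|gF\|_{Z_j}\le[g]_j\|F\|_{Z_j},\qquad
\|gF\|_{Z_1}\le[e^{-\sigma z}g]_1\|F\|_{Z_2}.
\end{equation}

\begin{Lemma}\label{lem:BS}
For $j=1,2$, $n\in\mathbb Z$ and $z\ge0$,
\begin{gather}
|Q_n^\eps[w]|\le e^{-j\sigma z}\|w_n\|_j,\qquad
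|\Phi_n^\eps[w]|\le Ce^{-\eps\min\{|n|,1\}z}\|w_n\|_1,\label{BS1}\\
e^{\sigma z}\big|Q_n^\eps[w]-Q_n^0[w]\big|
+e^{-\sigma z}\big|\Phi_n^\eps[w]-\Phi_n^0[w]\big|
\le C\eps\jn\|w_n\|_2 .\label{BS2}
\end{gather}
\end{Lemma}

\begin{proof}
The first bound holds because $|Q_n^\eps|\le\int_z^\infty|w_n|$. With
$m=\eps\min\{|n|,1\}\le\sigma/2$, it gives
\[
|\Phi_n^\eps|\le\|w_n\|_1\int_0^ze^{-m(z-y)-\sigma y}\,dy
\le2\sigma^{-1}e^{-mz}\|w_n\|_1 .
\]
For \eqref{BS2} we use $1-e^{-t}\le t$ and $y\le Ce^{\sigma y}$:
\begin{align*}
|Q_n^\eps-Q_n^0|&\le\eps(|n|+2)\int_z^\infty y|w_n(y)|\,dy
\le C\eps\jn e^{-\sigma z}\|w_n\|_2,\\
|\Phi_n^\eps-\Phi_n^0|&\le\int_0^z|Q_n^\eps-Q_n^0|\,dy+\eps|n|z\int_0^z|Q_n^0|\,dy
\le C\eps\jn(1+z)\|w_n\|_2 .\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lem:N}
For $j=1,2$,
\begin{align}
\|N^\eps(w,\tilde w)\|_{Z_j}&\le C\|w\|_{X_j}\|\tilde w\|_{X_j},\label{N1}\\
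\|(N^\eps-N^0)(w,w)\|_{Z_1}&\le C\eps\|w\|_{X_2}^2,\label{N2}\\
\|(L^\eps-L^0)w\|_{Z_1}+\|(\ell^\eps-\ell^0)w\|_{T_1}&\le C\eps\|w\|_{X_2}.\label{N3}
\end{align}
\end{Lemma}

\begin{proof}
The Fourier modes of $\cV^\eps w$ are $in\Phi_n$. Those of $\cU^\eps w$ are
$Q_n-\eps|n|\Phi_n$ for $n\ne0$, and $Q_0-Q_0(0)e^{-2\eps z}$ for $n=0$. By
Lemma \ref{lem:BS} and $1-e^{-2\eps z}\le C\eps e^{\sigma z}$,
\begin{align*}
[\cU^\eps w]_j+[\cV^\eps w]_j
&\le C\sum_n\jn^{j+1}\|w_n\|_j\le C\|w\|_{X_j},\\
\big[e^{-\sigma z}(\cU^\eps-\cU^0)w\big]_1+\big[e^{-\sigma z}(\cV^\eps-\cV^0)w\big]_1
&\le C\eps\sum_n\jn^3\|w_n\|_2\le C\eps\|w\|_{X_2}.
\end{align*}
Since $\|\tilde w_\theta\|_{Z_j}+\|\tilde w_z\|_{Z_j}\le\|\tilde w\|_{X_j}$, the
bounds \eqref{N1} and \eqref{N2} follow from \eqref{prod}. Next,
\[
(L^\eps-L^0)w=(\beta_\eps-\alpha)w_\theta-\eps^2w_{\theta\theta},
\]
where $|\beta_\eps-\alpha|\le C\eps e^{\sigma z}$ and
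$\|w_{\theta\theta}\|_{Z_1}\le\|w\|_{X_2}$. Finally, \eqref{BS2} at $z=0$ gives
$|(\ell_n^\eps-\ell_n^0)(w_n)|\le C\eps\jn\|w_n\|_2$. This proves \eqref{N3}.
\end{proof}

\section{The linear estimate}\label{sec:lin}

We now solve
\begin{equation}\label{lin}
L^\eps w=F,\qquad\ell^\eps w=h .
\end{equation}
The differential equation is understood mode by mode, in the sense of
distributions on $z>0$.

\begin{Proposition}\label{prop:lin}
There is $\eps_0>0$ such that, for $0\le\eps\le\eps_0$ and $j=1,2$, there is a
linear map $S^\eps:Z_j\times T_j\to X_j$ for which $w=S^\eps(F,h)$ solves
\eqref{lin} and
\begin{equation}\label{linest}
\|w\|_{X_j}\le C\big(\|F\|_{Z_j}+\|h\|_{T_j}\big).
\end{equation}
For $\eps=0$ this is the only solution of \eqref{lin} in $X_j$.
\end{Proposition}

\begin{proof}
The zero mode must satisfy $-w_0''=F_0$ and has no constraint. We take
\[
w_0(z)=-\int_z^\infty(y-z)F_0(y)\,dy .
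\]
Fubini's theorem gives $\|w_0\|_j+\|w_0'\|_j\le C\|F_0\|_j$.

Negative modes are obtained by conjugation, so fix $n\ge1$. We have to solve
\begin{equation}\label{mode}
L_nw_n:=-w_n''+\lambda(z)^2w_n=F_n,\qquad\ell_n^\eps(w_n)=h_n,
\end{equation}
where $\lambda(z)=(\eps^2n^2+in\beta_\eps(z))^{1/2}$ is the principal root.

\smallskip\noindent
{\bf Step 1. The frozen kernel.}
Let $\Lambda=(\eps^2n^2+n)^{1/2}$, so that $n\le\Lambda^2\le2n^2$. By
\eqref{beta}, $c\Lambda\le|\lambda|\le C\Lambda$ and $|\lambda|\ge6\sigma$.
Also $|\arg\lambda|\le\pi/4$, because $\operatorname{Re}\lambda^2\ge0$. Hence
\begin{equation}\label{gap}
\operatorname{Re}\lambda-2\sigma\ge\Big(\frac1{\sqrt2}-\frac13\Big)|\lambda|\ge c\Lambda .
\end{equation}
For $z,y\ge0$ define
\[
G(z,y)=\frac{e^{-\lambda(y)|z-y|}}{2\lambda(y)},\qquad
E(z,y)=in\big(\beta_\eps(z)-\beta_\eps(y)\big)G(z,y).
\]
On $z>0$ we have $L_nG(\cdot,y)=\delta_y+E(\cdot,y)$ for $y>0$, and
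$L_nG(\cdot,0)=E(\cdot,0)$. By \eqref{gap},
\[
e^{j\sigma z}|G(z,y)|\le C\Lambda^{-1}e^{j\sigma y}e^{-c\Lambda|z-y|}.
\]
Moreover $|\partial_zG|\le C\Lambda|G|$ and $|E|\le C\eps n|z-y|\,|G|$.
Integrating in $z$, we obtain
\begin{equation}\label{kernel}
\Lambda^2\|G(\cdot,y)\|_j+\Lambda\|\partial_zG(\cdot,y)\|_j\le Ce^{j\sigma y},
\qquad
\|E(\cdot,y)\|_j\le C\eps n\Lambda^{-3}e^{j\sigma y}.
\end{equation}

\smallskip\noindent
{\bf Step 2. The constraint.}
For $f\in L^1_j$ set
\[
w_n=\int_0^\infty G(\cdot,y)f(y)\,dy+k\,G(\cdot,0),
\]
and choose $k\in\mathbb C$ so that $\ell_n^\eps(w_n)=h_n$. This is possible
because $\eps(n+2)\le3\Lambda$ and therefore
\[
\big|\ell_n^\eps(G(\cdot,0))\big|
=\frac1{2|\lambda(0)|\,|\lambda(0)+\eps(n+2)|}\ge c\Lambda^{-2}.
\]
Since $|\ell_n^\eps(g)|\le\|g\|_j$, \eqref{kernel} gives
$|k|\le C(\|f\|_j+\Lambda^2|h_n|)$. Using \eqref{kernel} again,
\begin{equation}\label{modeest}
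n\|w_n\|_j+\|w_n'\|_j
\le C\big(n\Lambda^{-2}+\Lambda^{-1}\big)\big(\|f\|_j+\Lambda^2|h_n|\big)
\le C\big(\|f\|_j+n|h_n|\big).
\end{equation}

\smallskip\noindent
{\bf Step 3. The error.}
We have $L_nw_n=f+R(f,h_n)$, where
\[
R(f,h_n)=\int_0^\infty E(\cdot,y)f(y)\,dy+k\,E(\cdot,0)
\]
is linear in $(f,h_n)$. By \eqref{kernel},
\[
\|R(f,h_n)\|_j\le C\eps n\Lambda^{-3}\big(\|f\|_j+\Lambda^2|h_n|\big)
\le C_1\eps\big(\|f\|_j+n|h_n|\big),
\]
with $C_1$ independent of $n$ and $\eps$. Choose $\eps_0$ with
$C_1\eps_0\le1/2$. A Neumann series then solves $f+R(f,h_n)=F_n$ in $L^1_j$,
with $\|f\|_j\le2\|F_n\|_j+n|h_n|$. For this $f$ the function $w_n$ solves
\eqref{mode}. Multiplying \eqref{modeest} by $\jn^j$ and summing gives
\eqref{linest}.

\smallskip
It remains to prove uniqueness for $\eps=0$. In that case $\lambda$ is
constant. An integrable solution of $L_nw_n=0$ is a multiple of
$e^{-\lambda z}$, and $\ell_n^0(e^{-\lambda z})=1/\lambda\ne0$. An integrable
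solution of $w_0''=0$ vanishes.
\end{proof}

\section{Existence of solutions and their inviscid limit}\label{sec:ex}

\subsection{Existence}

\begin{Proposition}\label{prop:ex}
There is $\eta_0>0$ such that, for $0<\eta<\eta_0$ and $0\le\eps\le\eps_0$,
problem \eqref{red} has a solution $w^\eps$ with
$\|w^\eps\|_{X_2}\le C\eta$. Moreover $w^\eps\in C^2(\mathcal C)$,
$\Phi^\eps[w^\eps]\in C^3(\mathcal C)$, and
\begin{equation}\label{decay}
|w^\eps|+|w^\eps_\theta|+|w^\eps_z|\le C\eta e^{-2\sigma z}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\mathcal T(w)=S^\eps(N^\eps(w,w),\eta\varpi)$. We have $\varpi\in T_2$. By
\eqref{linest} and \eqref{N1}, there is $C_0$ such that, in the norm of $X_2$,
\[
\|\mathcal Tw\|\le C_0\big(\eta+\|w\|^2\big),\qquad
\|\mathcal Tw-\mathcal T\tilde w\|\le C_0\big(\|w\|+\|\tilde w\|\big)\|w-\tilde w\| .
\]
If $8C_0^2\eta\le1$, then $\mathcal T$ is a contraction of the closed ball of
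radius $2C_0\eta$. Its fixed point $w=w^\eps$ solves \eqref{red}.

The equation reads
$w_{zz}=\beta_\eps w_\theta-\eps^2w_{\theta\theta}-N^\eps(w,w)$, so
$\sum_n\jn\|w_n''\|_2\le C\eta$. By \eqref{sup},
\[
\sum_n\sup_z\,e^{2\sigma z}\big(\jn^2|w_n|+\jn|w_n'|\big)\le C\eta .
\]
This gives \eqref{decay} and the continuity of $w$, $w_\theta$, $w_z$,
$w_{\theta\theta}$ and $w_{\theta z}$. By \eqref{BS1} and \eqref{poisson},
\[
\sum_n\sup_z\big(\jn^3|\Phi_n|+\jn^2|\Phi_n'|\big)<\infty .
\]
Hence $\Phi$, $\Phi_\theta$ and $\Phi_{\theta\theta}$ are $C^1$. So is
$\Phi_{zz}=-e^{-2\eps z}w-\eps^2\Phi_{\theta\theta}$, and thus $\Phi\in C^3$.
Finally, the equation shows that $w_{zz}$ is continuous.
\end{proof}

From now on $Q^\eps$, $\Phi^\eps$ and $A_\eps$ denote the quantities
\eqref{QPhi} and \eqref{defA} associated with $w^\eps$. We decrease $\eta_0$
when necessary.

\subsection{Dependence on the viscosity}

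\begin{Proposition}\label{prop:cmp}
We have $\|w^\eps-w^0\|_{X_1}\le C\eta\eps$, and consequently
\begin{equation}\label{Qcmp}
|Q^\eps-Q^0|\le C\eta\eps\,e^{-\sigma z},\qquad|A_\eps-A_0|\le C\eta\eps .
\end{equation}
\end{Proposition}

\begin{proof}
The difference $d=w^\eps-w^0$ belongs to $X_2\subset X_1$ and satisfies
\begin{align*}
L^0d&=(L^0-L^\eps)w^\eps+(N^\eps-N^0)(w^\eps,w^\eps)+N^0(d,w^\eps)+N^0(w^0,d),\\
\ell^0d&=(\ell^0-\ell^\eps)w^\eps .
\end{align*}
We apply Proposition \ref{prop:lin}, including its uniqueness statement, with
$\eps=0$ and $j=1$. Together with Lemma \ref{lem:N} it gives
\[
\|d\|_{X_1}\le C\eta\eps+C\eta\|d\|_{X_1}.
\]
The last term is absorbed when $\eta_0$ is small. Now write
\[
Q^\eps-Q^0=\big(Q^\eps[w^\eps]-Q^0[w^\eps]\big)+Q^0[d].
\]
Lemma \ref{lem:BS} gives $\sum_n|Q_n^\eps-Q_n^0|\le C\eta\eps e^{-\sigma z}$,
which implies both bounds in \eqref{Qcmp}.
\end{proof}

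\subsection{The Prandtl layer and the Batchelor--Wood formula}

Put $U(\theta,z)=u_e(1)+u_p^{(0)}(\theta,-z)$. The second equation of
\eqref{prandtl} gives
$v_p^{(1)}(\theta,-z)-v_p^{(1)}(\theta,0)=\int_0^zU_\theta\,dy$. The first
equation and the wall condition then become
\begin{equation}\label{U}
UU_\theta-\Big(\int_0^zU_\theta\,dy\Big)U_z-U_{zz}=0,\qquad
U|_{z=0}=\alpha+\eta\varpi .
\end{equation}

\begin{Lemma}\label{lem:mises}
Problem \eqref{U} has at most one solution $U\in C^2(\mathcal C)$ that lies
between two positive constants. If such a solution tends uniformly to a
constant $U_\infty$ as $z\to\infty$, then
\[
U_\infty^2=\frac1{2\pi}\int_0^{2\pi}(\alpha+\eta\varpi)^2\,d\theta .
\]
\end{Lemma}

\begin{proof}
Let $\xi=\int_0^zU\,dy$. The map $(\theta,z)\mapsto(\theta,\xi)$ is a $C^2$
diffeomorphism of $\mathcal C$. Write $U(\theta,z)=V(\theta,\xi)$. Then
$U_\theta=V_\theta+\xi_\theta V_\xi$ and $\partial_z=V\partial_\xi$, so
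\eqref{U} becomes
\[
2V_\theta=(V^2)_{\xi\xi},\qquad V|_{\xi=0}=\alpha+\eta\varpi .
\]
Thus $\int_0^{2\pi}V^2\,d\theta$ is a bounded affine function of $\xi\ge0$, and
so it is constant. This gives the formula for $U_\infty$.

Let $V_1$ and $V_2$ come from two solutions, and put $D=V_1^2-V_2^2$. Then
$\sgn D=\sgn(V_1-V_2)$. Kato's inequality \cite{Kato} states that
$|f|''\ge(\sgn f)f''$ in distributions, for real $f\in C^2$. It gives
\[
\frac{d^2}{d\xi^2}\int_0^{2\pi}|D|\,d\theta
\ge\int_0^{2\pi}(\sgn D)D_{\xi\xi}\,d\theta
=2\int_0^{2\pi}\partial_\theta|V_1-V_2|\,d\theta=0 .
\]
A bounded convex function on $[0,\infty)$ is nonincreasing. Since $D=0$ at
$\xi=0$, we get $V_1=V_2$. Finally $V$ determines $U$, because
$z=\int_0^\xi d\xi'/V(\theta,\xi')$.
\end{proof}

\begin{Proposition}\label{prop:pr}
We have $A_0=a$, and the unique admissible solution of \eqref{prandtl} is
\begin{equation}\label{up}
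u_p^{(0)}(\theta,Y)=Q^0(\theta,-Y),\qquad
v_p^{(1)}(\theta,Y)=-\int_{-Y}^\infty Q^0_\theta(\theta,y)\,dy .
\end{equation}
\end{Proposition}

\begin{proof}
For $\eps=0$ we have $Q^0=\Phi^0_z=\int_z^\infty w^0\,dy$. By \eqref{BS1},
$Q^0$, $Q^0_\theta$ and $Q^0_{\theta\theta}$ are bounded by
$C\eta e^{-2\sigma z}$. Let
\[
U=\alpha+\cU^0w^0=A_0+b+Q^0 .
\]
Then $U\in C^2$, $U_z=-w^0$, $\Phi^0_\theta=\int_0^zU_\theta\,dy$ and
$U|_{z=0}=\alpha+\eta\varpi$. Also $|U-\alpha|\le C\eta\le\alpha/2$. By
\eqref{red},
\[
\partial_z\big(UU_\theta-\Phi^0_\theta U_z-U_{zz}\big)
=-\big(Uw^0_\theta-\Phi^0_\theta w^0_z-w^0_{zz}\big)=0 .
\]
The bracket on the left tends to zero as $z\to\infty$, by \eqref{decay}. Hence
it vanishes, and $U$ solves \eqref{U}.

Now $U\to A_0+b>0$ and $\varpi$ has mean zero, so Lemma \ref{lem:mises} and
\eqref{wood} give $A_0=a$. Therefore \eqref{up} is an admissible solution of
\eqref{prandtl}. Lemma \ref{lem:mises} also shows that $u_p^{(0)}$ is unique.
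The second equation of \eqref{prandtl} and the condition at $Y=-\infty$ then
determine $v_p^{(1)}$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

Fix $0<\eps<\eps_0$. Let $\Psi$ and $\bu=\bu^\eps\in C^2(\Omega)$ be given by
\eqref{ansatz} with $w=w^\eps$, and write $\omega=\omega^\eps$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The assertion about \eqref{prandtl} is Proposition \ref{prop:pr}.

\smallskip\noindent
{\bf Step 1. The pressure.}
The field $\bu$ is divergence-free and equals $\mathbf g$ on the wall. By
\eqref{vorteq}, it satisfies $\bu\cdot\nabla\omega=\eps^2\Delta\omega$ on
$\Omega$. Since $\Omega$ is not simply connected, we must check that the
pressure is single-valued. Let $\zeta=\omega-2A_\eps=\eps^{-1}w^\eps$. By
\eqref{decay} and $\eps\le\sigma/2$,
\begin{equation}\label{zeta}
|\zeta|\le C\eta\eps^{-1}r^{2\sigma/\eps},\qquad
|\zeta|+r|\nabla\zeta|\le C\eps^{-2}r^2 .
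\end{equation}
The identities
$\bu\cdot\nabla\bu=\frac12\nabla|\bu|^2-\omega\nabla\Psi$ and
$\Delta\bu=\nabla^\perp\omega$ give
\[
\bu\cdot\nabla\bu-\eps^2\Delta\bu
=\nabla\big(\tfrac12|\bu|^2-2A_\eps\Psi\big)-\mathbf H,\qquad
\mathbf H=\zeta\nabla\Psi+\eps^2\nabla^\perp\zeta .
\]
We have $\curl\mathbf H=\eps^2\Delta\zeta-\bu\cdot\nabla\zeta=0$. By
\eqref{fields} and \eqref{BS1}, $|\nabla\Psi|\le C/r$. So \eqref{zeta} shows
that $\mathbf H=O(r)$ for fixed $\eps$. The circulation of $\mathbf H$ around
$\partial B_\delta$ is independent of $\delta$ and tends to zero with $\delta$,
so it vanishes. Hence $\mathbf H=\nabla\Pi$ for a bounded single-valued function
$\Pi$, and \eqref{ns} holds on $\Omega$ with
\begin{equation}\label{pressure}
p^\eps=\Pi+2A_\eps\Psi-\tfrac12|\bu|^2 .
\end{equation}

\smallskip\noindent
{\bf Step 2. The velocity.}
Recall that $1/r=e^{\eps z}$. By \eqref{BS1},
\[
e^{\eps z}\sum_n|n|\,|\Phi_n^\eps(z)|\le C\eta .
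\]
Hence $|v^\eps|=\eps e^{\eps z}|\Phi^\eps_\theta|\le C\eta\eps$. By
\eqref{fields} and \eqref{poisson},
\begin{align*}
u^\eps-u_e(r)-Q^0(\theta,z)
={}&(A_\eps-a)r+e^{\eps z}(Q^\eps-Q^0)+(e^{\eps z}-1)Q^0\\
&-\eps e^{\eps z}\sum_n|n|\Phi_n^\eps e^{in\theta}.
\end{align*}
Each term on the right is bounded by $C\eta\eps$. For the first two this is
\eqref{Qcmp} with $A_0=a$. For the third we use
$e^{\eps z}-1\le\eps ze^{\eps z}$ and $|Q^0|\le C\eta e^{-2\sigma z}$.

It remains to replace $z$ by $\tilde z=(1-r)/\eps\le z$. By \eqref{up} and
\eqref{decay},
\[
\big|Q^0(\theta,z)-u_p^{(0)}(\theta,-\tilde z)\big|
\le C\eta\int_{\tilde z}^ze^{-2\sigma y}\,dy .
\]
If $r\ge1/2$, then $z-\tilde z\le\eps\tilde z^2$, and the integral is at most
$\eps\tilde z^2e^{-2\sigma\tilde z}\le C\eps$. If $r\le1/2$, it is at most
$Ce^{-\sigma/\eps}\le C\eps$. This proves \eqref{vel}.

\smallskip\noindent
{\bf Step 3. The vorticity.}
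We have $\omega-2a=2(A_\eps-a)+\zeta$, so \eqref{vort} follows from
\eqref{Qcmp} and \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\eps$ is fixed, and constants in $O(\cdot)$ may depend on it.

\smallskip\noindent
{\bf Step 1. The regular part.}
By \eqref{zeta}, $\omega$ extends to a Lipschitz function on $\overline{B_1}$.
The function $\Psi-b\log r$ is bounded and has Laplacian $\omega$ on $\Omega$.
The Newtonian potential of $\omega$ is $C^2$ in $B_1$. Subtracting it leaves a
bounded harmonic function on the punctured disk, whose singularity is
removable. Thus $\Psi-b\log r\in C^2(\overline{B_1})$. It follows that
\[
\bu^\eps_{\rm reg}\in C^1(\overline{B_1}),\qquad
\omega^\eps_{\rm reg}=\omega,\qquad
\curl\bu=2\pi b\,\delta_0+\omega^\eps_{\rm reg},
\]
and that $\bu\in L^q(B_1)$ for $q<2$. The bounds and the limit in Theorem
\ref{thm2} now restate \eqref{vel} and \eqref{vort}. Moreover
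$\Psi\in W_0^{1,q}(B_1)$. Approximating $\Psi$ by functions in
$C_c^\infty(B_1)$ gives $\int_{B_1}\nabla^\perp\Psi\cdot\nabla\psi\,dx=0$ for
all $\psi\in W^{1,q'}(B_1)$.

\smallskip\noindent
{\bf Step 2. The momentum identity.}
Let $\bphi$ be as in Definition \ref{def:vw}, and put $\gamma=\curl\bphi$.
Since $q'>2$, we have $\bphi\in C^1(\overline{B_1})$, and hence $\bphi=O(r)$.
Both $\bu$ and $\bphi$ are divergence-free, so on $\Omega$
\[
\bphi\cdot\Delta\bu-\bu\cdot\Delta\bphi
=\bphi\cdot\nabla^\perp\omega-\bu\cdot\nabla^\perp\gamma
=\curl(\omega\bphi-\gamma\bu).
\]
On $\partial B_1$ we have $\bphi=0$, and therefore
$\gamma=\bt\cdot\partial\bphi/\partial\bn$. Multiply \eqref{ns} by $\bphi$ and
integrate over $B_1\setminus B_\delta$. This gives
\begin{equation}\label{ibp}
\begin{aligned}
&-\int_{B_1\setminus B_\delta}\big(\eps^2\bu\cdot\Delta\bphi+\bu\otimes\bu:\nabla\bphi\big)\,dx
+\eps^2\int_{\partial B_1}\mathbf g\cdot\frac{\partial\bphi}{\partial\bn}\,dl\\
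&\qquad=\int_{\partial B_\delta}\big(\eps^2\gamma u^\eps-\eps^2\omega\,\bphi\cdot\bt
+v^\eps\,\bu\cdot\bphi+p^\eps\,\bphi\cdot\bn\big)\,dl .
\end{aligned}
\end{equation}
Since $u^\eps=b/r+O(1)$, the first term on the right tends to
$2\pi b\eps^2\gamma(0)=\eps^2\langle\mathbf F,\bphi\rangle$ as $\delta\to0$.
The second and third terms have bounded integrands, so they are $O(\delta)$.
By \eqref{pressure}, $p^\eps=-b^2/(2r^2)+O(1/r)$. The radial part contributes
nothing, because $\int_{\partial B_\delta}\bphi\cdot\bn\,dl=0$, and the
remainder contributes $O(\delta)$.

Finally, $\bu\cdot\Delta\bphi\in L^1(B_1)$ by H\"older's inequality. Letting
$\delta\to0$ in \eqref{ibp} therefore shows that the limit in \eqref{vw} exists
and that \eqref{vw} holds.
\end{proof}

\end{document}
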